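\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp expansions and optimal discretization of the self-interaction force of dislocation curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elastic force of a dislocation loop on itself is defined by regularizing a singular line integral at the core scale $\e$. We expand this force to all orders in $\e$ for loops in three-dimensional anisotropic media and for a class of core models that includes cut-offs and convolutions. Only even powers of $\e$ occur, possibly multiplied by $\log \e$. For loops of H\"older class $C^r$, $r>2$, the remainder is $O(\e^{r-2})$, up to a logarithm at even $r$, and this order is sharp. We then determine how accurately the force can be computed from points on the loop with spacing $h$. For all small $\e$ and $h$, the optimal error is of order $h^{r-2}\log(1+h^2/\e^2)$. An explicit scheme attains it at linear cost per point, uniformly in $\e$. The case $r=3$ improves the bound $\e+h|\log\e|+h^{2/3}$ of van Meurs and answers a question that he left open.
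\end{abstract}

\section{Introduction}

Metals deform plastically through the motion of dislocation lines, and a simulation of this motion needs the force that each line exerts on itself. Linear elasticity gives a divergent integral for this force, which has to be regularized at the size $\e$ of the dislocation core. Two questions arise: how does the result depend on $\e$ and on the regularization, and how well can it be computed from finitely many points of the line? Van Meurs \cite{vM} obtained error bounds for both questions for planar $C^3$ loops in an isotropic medium and two core models. We give sharp answers in a general setting.

We begin with the curves. Let $d\ge2$ and $r>2$. Throughout, we write $r=k+\alpha$ with an integer $k\ge2$ and $\alpha\in(0,1]$, and $C^r$ stands for $C^{k,\alpha}$. For $M\ge1$, let $\cG(r,M)$ be the set of oriented loops $\Gamma=\varphi(\R/\Z)\subset\R^d$ with
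\begin{equation}\label{class}
 \|\varphi'\|_{C^{r-1}}\le M,\qquad |\varphi(s)-\varphi(s')|\ge \dist(s-s',\Z)/M .
\end{equation}
Every regular simple $C^r$ loop belongs to such a class. We denote the unit tangent by $\tau$ and the curvature vector by $\vec\kappa$.

The elastic field of $\Gamma$ at a point $x\notin\Gamma$ has the form $\oint_\Gamma G(y-x)\cdot\tau(y)\,dy$, where $G:\R^d\setminus\{0\}\to\R^d$ is smooth, odd and positively homogeneous of degree $-2$. For $d=3$, each component of the stress in a homogeneous anisotropic medium has this form. Indeed, by Mura's formula \cite{Mura}, the entries of $G$ are linear combinations of first derivatives of the elastic Green tensor. For $d=2$, the glide force on a loop with Burgers vector $e_1$ in an isotropic medium with Poisson ratio $\nu\in(-1,\frac12)$ corresponds, as in \cite{vM}, to
\begin{equation}\label{planar}
 G(z)\cdot v=\frac{z^TQ_1v}{|z|^3},\qquad Q_1=\begin{bmatrix}0&-1\\1-\nu&0\end{bmatrix}.
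\end{equation}

We call $K:\R^d\to\R^d$ a \emph{core kernel} for $G$ if the following two conditions hold.
\begin{itemize}
\item[(K1)] There are odd fields $K^\pm\in C^\infty(\R^d;\R^d)$ with $K=K^-$ on $\{|z|<1\}$ and $K=K^+$ on $\{|z|\ge1\}$.
\item[(K2)] There are smooth odd fields $G_0=G,G_1,G_2,\dots$ on $\R^d\setminus\{0\}$, with $G_j$ positively homogeneous of degree $-2-2j$, such that for all $m\geq 0$ and all multi-indices $\beta$
\[
 \Big|\partial^\beta\Big(K^+-\sum_{j=0}^mG_j\Big)(z)\Big|\le C_{m,\beta}|z|^{-2m-4-|\beta|}\qquad\text{for }|z|\ge1 .
\]
\end{itemize}
With $K_\e(z):=\e^{-2}K(z/\e)$, the \emph{self-interaction force} at $x\in\Gamma$ is
\begin{equation}\label{Fe}
 F_\e(x)=F_\e[\Gamma](x):=\oint_\Gamma K_\e(y-x)\cdot\tau(y)\,dy .
\end{equation}
In three dimensions \eqref{Fe} is a component of the self-stress; we return to the force vector in Section~\ref{s:i:num}. The definition covers the following models.
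\begin{itemize}
\item[(a)] \emph{The cut-off}, in which $\Gamma\cap B(x,\e)$ is omitted. Here $K=G\,1_{\{|z|\ge1\}}$ and $G_j=0$ for $j\ge1$.
\item[(b)] \emph{The non-singular model} of Cai et al.\ \cite{Cai}. Its kernel consists of third derivatives of $\sqrt{|z|^2+1}$, so (K2) follows from the binomial series. The planar version used in \cite{vM} is
\begin{equation}\label{cai}
 K(z)\cdot v=\frac{z^TQ_1v}{(|z|^2+1)^{3/2}}+\frac{3\,z^TQ_2v}{2(|z|^2+1)^{5/2}},\qquad Q_2=\begin{bmatrix}0&0\\1-\nu&0\end{bmatrix}.
\end{equation}
\item[(c)] \emph{Convolutions} $K=w*G$ in $\R^3$ with an even Schwartz function $w$ of integral $1$. Taylor expansion of $G$ under the integral gives (K2) with $G_j=\sum_{|\beta|=2j}\frac1{\beta!}(\int y^\beta w)\,\partial^\beta G$, because the odd moments of $w$ vanish.
\end{itemize}
For a vector field $H$ we set $\curl H(z)[u,v]:=(u\cdot\nabla)H(z)\cdot v-(v\cdot\nabla)H(z)\cdot u$. For a unit vector $\tau$ we define the \emph{line tension vector} $\Lambda(\tau)\perp\tau$ by
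\[
 \Lambda(\tau)\cdot v:=\curl G(\tau)[v,\tau]\qquad\text{for all }v\in\R^d .
\]
In the planar case we write $n=(\cos\phi,\sin\phi)$, $\tau=(-\sin\phi,\cos\phi)$ and $\vec\kappa=\kappa n$. Then \eqref{planar} gives $\Lambda(\tau)=A_\phi n$ with $A_\phi:=1+\nu-3\nu\cos^2\phi>0$.

\subsection{The expansion of $F_\e$}

The leading term of $F_\e$, curvature times line tension times $\log\frac1\e$, is classical; see Gavazza and Barnett \cite{GB}, and the discussion of further work in \cite{vM}. Fonseca, Ginster and Wojtowytsch \cite{FGW} justify it for an energetically defined force in simplified three-dimensional elasticity. \v Silhav\'y \cite{Sil} gives asymptotic formulas for the stress near a loop in an anisotropic body. The most precise result on \eqref{Fe} that we know is \cite[Theorem 1.1]{vM}. For \eqref{planar} with the models (a) and (b), it identifies the $O(1)$ term with a remainder $O(\e)$ on $C^3$ loops.

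To write down the full expansion, we parametrize $\Gamma$ near $x$ by the signed Euclidean distance $t$ to $x$ (see Lemma~\ref{l:par}):
\[
 \gamma(t)=x+t\,\omega(t),\qquad |\omega(t)|=1,\qquad \omega(0)=\tau(x).
\]
For a smooth field $U:S^{d-1}\to\R^d$ let
\begin{equation}\label{q}
 q[U](t):=U(\omega(t))\cdot\gamma'(t)-U(\omega(-t))\cdot\gamma'(-t),
\end{equation}
and let $q_j[U]$ be the Taylor coefficient of $t^{2j+1}$ of this odd function. Set $P_\sigma(\omega):=\sigma^2K(\sigma\omega)$ for $\sigma>0$ and $\omega\in S^{d-1}$. If $g(S)$ equals a polynomial in $S$ plus a multiple of $\log S$ plus $o(1)$ as $S\to\infty$, we denote the constant term of the polynomial by $\Pf g(S)$. The coefficients of the expansion are
\begin{equation}\label{coef}
 a_j:=q_j[G_j],\qquad
 c_j:=\Pf\int_0^S\sigma^{2j-1}q_j[P_\sigma]\,d\sigma,\qquad
 \Psi_j:=\Pf\int_{\Gamma\setminus B(x,1/S)}G_j(y-x)\cdot\tau(y)\,dy .
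\end{equation}
The numbers $a_j$ and $c_j$ are local: they depend only on the derivatives of $\Gamma$ at $x$ up to order $2j+2$. The number $\Psi_j$ is nonlocal and depends on $K$ only through $G_j$.

\begin{thm}[Expansion of $F_\e$]\label{t:ana}
Let $K$ be a core kernel, let $r>2$, and let $J$ be the largest integer with $2J<r-2$. There are $\e_0,C>0$, depending only on $K,r,M$, such that the following holds for all $\Gamma\in\cG(r,M)$, $x\in\Gamma$ and $\e\in(0,\e_0)$. The coefficients \eqref{coef} exist for $j\le J$, the first one is $a_0=\Lambda(\tau(x))\cdot\vec\kappa(x)$, and
\begin{equation}\label{exp}
 F_\e(x)=\sum_{j=0}^J\e^{2j}\Big(a_j\log\frac1\e+c_j+\Psi_j\Big)+R_\e(x),
\end{equation}
where
\[
 |R_\e(x)|\le\begin{cases}C\e^{r-2}|\log\e|&\text{if $r$ is an even integer and }G_{J+1}\ne0,\\ C\e^{r-2}&\text{otherwise.}\end{cases}
\]
If $r$ is an odd integer and $\varphi$ has $r$ continuous derivatives, then $R_\e(x)=o(\e^{r-2})$.
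\end{thm}

\paragraph{Idea of the proof} In the parameter $t$, the radial part of the kernel is a function of $t/\e$ alone and the geometry is a function of $t$ alone. Since $K$ is odd, the points $\gamma(t)$ and $\gamma(-t)$ combine into the odd function \eqref{q}, which removes all odd powers of $\e$. Signed distance and this kind of parity argument were used for Riesz energies of smooth submanifolds by O'Hara and Solanes \cite{OS}. The remaining one-dimensional integral is of the type treated by the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}. We estimate it directly, since we need the sharp remainder at finite regularity.

\paragraph{Remarks} First, for the cut-off we have $c_0=0$, and $a_j=\Psi_j=0$ and $c_j=-q_j[G]/(2j)$ for $j\ge1$. All corrections beyond the $O(1)$ term are then local and free of logarithms.

Second, the logarithm in the remainder cannot be dropped in general. For \eqref{cai} we have $G_1(z)\cdot v=\frac32z_1v_2/|z|^5$. On the unit circle $\gamma(t)=(t\sqrt{1-t^2/4},\,t^2/2)$ this gives $a_1=-\frac38$ at $x=0$, so a term $\e^2\log\frac1\e$ is present.

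Third, two core models for the same $G$ differ by the difference of their coefficients $c_0$, up to $O(\e^2|\log\e|)$ if $r=4$. For \eqref{cai} we compute in Section~\ref{s:planar} that
\begin{equation}\label{c0}
 c_0=\kappa\big(C_\phi+A_\phi\log2\big),\qquad C_\phi:=\tfrac12\big(-3-\nu+3(1+\nu)\cos^2\phi\big).
\end{equation}
The term $A_\phi\log2$ is missing in the arXiv version of \cite[Theorem 1.1]{vM}. The reason is that in its Section 2.2 the quantity $\log(4/\ell)$ is evaluated as $\log\frac1\ell+\log2$ instead of $\log\frac1\ell+2\log2$.

Fourth, Theorem~\ref{t:ana} also covers Brown's model \cite{Brown}, which averages the field over the two points $x\pm\e n$ for a unit normal $n$ at $x$. For small $\e$ the loop stays outside $B(x\pm\e n,\e/2)$. We may therefore multiply $\frac12(G(z+n)+G(z-n))$ by an even cut-off that vanishes near $\pm n$, and this yields a core kernel.

\paragraph{Contribution} In the setting of \cite{vM}, the remainder $O(\e)$ becomes $o(\e)$ on $C^3$ loops. On $C^4$ loops it becomes $O(\e^2)$ for model (a) and $O(\e^2|\log\e|)$ for model (b). On smooth loops \eqref{exp} is a complete asymptotic series. The theorem also provides the extensions to three dimensions and to other core models that were anticipated in \cite[Section 1.3]{vM}.

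\subsection{Discretization of $F_\e$}\label{s:i:num}

Let $x_j=\varphi(s_j)$ be nodes on $\Gamma\in\cG(r,M)$, with $s_{j+N}=s_j+1$ and
\begin{equation}\label{mesh}
 h/M\le s_{j+1}-s_j\le Mh\qquad\text{for all }j\in\Z .
\end{equation}
A scheme may use $K$, $\e$, $h$ and the points $x_j$, but not $\varphi$ or the $s_j$. For planar $C^3$ loops, \cite[Theorem 1.2]{vM} gives a polygonal scheme with error $O(\e+h|\log\e|+h^{2/3})$, and asks whether curved elements can reduce the term $h^{2/3}$ to $h$. We know of no later improvement, and of no lower bound. For the related Biot--Savart integral, higher-order segment rules and singularity subtraction are developed in \cite{McG,HLA}.

Our scheme for $F_\e(x_i)$ has three steps.

\emph{Step 1: reconstruction.} For each $j$ and $l\in\{-1,1,2,\dots,k-1\}$ let $t_{j,l}:=\sgn(l)\,|x_{j+l}-x_j|$. Let $V_j$ be the $\R^d$-valued polynomial of degree at most $k-1$ with $V_j(t_{j,l})=(x_{j+l}-x_j)/t_{j,l}$ for these $l$, and set
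\[
 \omega_j^h:=V_j/|V_j|,\qquad \gamma_j^h(t):=x_j+t\,\omega_j^h(t).
\]
The loop $\Gamma^h$ consists of $N$ arcs. We join $x_{i-1}$ to $x_i$ by $\gamma_i^h|_{[t_{i,-1},0]}$, and every other $x_j$ to $x_{j+1}$ by $\gamma_j^h|_{[0,t_{j,1}]}$. We also set $\tau^h:=\omega_i^h(0)$ and $\vec\kappa^h:=2(\omega_i^h)'(0)$.

\emph{Step 2: quadrature.} Let $\e_*:=\max\{\e,h^{k-1}\}$, and on each arc write $z(t):=\gamma_j^h(t)-x_i$. Starting from the $N$ parameter intervals, bisect an interval $I$ with midpoint $m_I$ as long as one of the following holds:
\begin{itemize}
\item[(B1)] $|I|>h^{1/2}\big(|z(m_I)|+\e_*\big)$;
\item[(B2)] $|I|>h^{3k}$, and $|z|<\e_*$ at exactly one endpoint of $I$.
\end{itemize}
Apply the $2k$-point Gauss--Legendre rule to $K_{\e_*}(z(t))\cdot z'(t)$ on each resulting interval, and let $\cQ$ be the sum.

\emph{Step 3: core correction.} Set
\begin{equation}\label{scheme}
 F^h_{\e,i}:=\cQ+\Lambda(\tau^h)\cdot\vec\kappa^h\,\log\frac{\e_*}{\e}.
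\end{equation}

We measure errors by
\[
 E(h,\e):=h^{r-2}\log\Big(1+\frac{h^2}{\e^2}\Big).
\]
This is of order $h^r/\e^2$ for $h\le\e$, and of order $h^{r-2}(1+\log\frac h\e)$ for $h\ge\e$.

\begin{thm}[Discretization of $F_\e$]\label{t:num}
Let $K$ be a core kernel and $r>2$. There are $\e_0,h_0,C>0$, depending only on $K,r,M$, such that for all $\e\in(0,\e_0)$, $h\in(0,h_0)$, $\Gamma\in\cG(r,M)$, all nodes satisfying \eqref{mesh} and all $i$,
\[
 |F^h_{\e,i}-F_\e(x_i)|\le C\,E(h,\e).
\]
Computing $F^h_{\e,i}$ takes at most $2kN+CN^{1/2}\log N$ evaluations of $K$ and $CN$ further operations.
\end{thm}

The rates in both theorems are sharp near every loop, at every point where the line tension does not vanish.

\begin{thm}[Lower bounds]\label{t:low}
Let $K$ be a core kernel, $r>2$, $\Gamma\in\cG(r,M)$ and $x\in\Gamma$ with $\Lambda(\tau(x))\ne0$. There are $c,\e_1,h_1>0$ such that the following holds for all $\e\in(0,\e_1)$.
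\begin{itemize}
\item[(i)] There is $\tilde\Gamma\in\cG(r,2M)$ that coincides with $\Gamma$ near $x$ and satisfies
\[
 |R_\e[\tilde\Gamma](x)-R_\e[\Gamma](x)|\ge c\,\e^{r-2}.
\]
\item[(ii)] For all $h\in(0,h_1)$ and all nodes that satisfy \eqref{mesh} and include $x$, there is $\tilde\Gamma\in\cG(r,2M)$ with the same nodes at the same parameter values and
\[
 |F_\e[\tilde\Gamma](x)-F_\e[\Gamma](x)|\ge c\,E(h,\e).
\]
\end{itemize}
In (ii), the constants depend only on $K,r,M$ and a lower bound for $|\Lambda(\tau(x))|$.
\end{thm}

Any scheme returns the same value for the two loops in (ii), so its error is at least $\frac c2E(h,\e)$ on one of them. The condition on $\Lambda$ holds at every point in the planar model. In general, Euler's identity gives $\nabla(z\cdot G)\cdot v=-G\cdot v+\curl G(z)[v,z]$. Hence $\Lambda\equiv0$ only if $G$ is a gradient, in which case loops generate no field at all. Otherwise Theorem~\ref{t:low} applies to a suitable circle with equidistant nodes. We conclude that if $G$ is not a gradient and $M$ is large enough, then for all small $\e$ and $h$
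\begin{equation}\label{minimax}
 c\,E(h,\e)\le\inf_{\text{schemes}}\ \sup_{\Gamma\in\cG(r,M)}\ \sup_{\text{nodes \eqref{mesh}}}\ \max_i\big|\text{error at }x_i\big|\le C\,E(h,\e).
\end{equation}

\paragraph{Idea of the proof} Within distance $O(h)$ of $x_i$, the cancellation in \eqref{q} shows that the force depends on $\omega$ only through its $C^1$ norm. Further away, Stokes' theorem shows that only the distance between $\Gamma$ and $\Gamma^h$ matters. The use of Stokes' theorem, and of an enlarged core as in \eqref{scheme}, comes from \cite{vM}. Graded Gauss rules are a standard tool for nearly singular integrals \cite{Schwab}. For the lower bounds we follow the usual strategy of constructing two inputs with the same data \cite{TWW}. We obtain them by rotating the points of $\Gamma$ about $x$, which leaves their distance to $x$ unchanged.

\paragraph{Remarks} First, only the upper bound in \eqref{mesh} is essential. If the lower bound fails, go once around the loop from $x_i$, keep a node whenever its distance from the previously kept one is at least $h$, and discard the last node kept. By \eqref{class}, the remaining nodes satisfy \eqref{mesh} with $4M$ in place of $M$. In particular, any point of $\Gamma$ can be added as a node. Remark~\ref{r:any} shows that no placement of $N$ nodes gives a better rate uniformly along the loop.

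Second, in $\R^3$ the Peach--Koehler force is $(\Sigma b)\times\tau(x)$, where $b$ is the Burgers vector and $\Sigma$ is the self-stress. Theorem~\ref{t:ana} applies to it by linearity. Since $|\Sigma|\le C|\log\e|$ and $|\tau^h-\tau|\le Ch^{r-1}$, the scheme computes it with error $O(E(h,\e)+h^{r-1}|\log\e|)$. This is $O(E(h,\e))$ whenever $h\ge\e^2|\log\e|$.

\paragraph{Contribution} For $C^3$ loops the scheme uses arcs through three nodes and $\e_*=\max\{\e,h\}$, and its error is $O(h\log(1+h^2/\e^2))$. Both terms $\e$ and $h^{2/3}$ in \cite[Theorem 1.2]{vM} disappear, which answers the question asked there. For fixed $\e$ the error is $O(h^3)$, whereas the earlier bound does not tend to zero. Smoother loops give correspondingly higher orders.

\subsection{Conclusion}

Theorems \ref{t:ana}--\ref{t:low} determine the order of the expansion error and of the discretization error of \eqref{Fe} for every H\"older exponent $r>2$, with no relation imposed between $\e$ and $h$. They concern the elastic force on a fixed simple loop, in exact arithmetic. We do not treat junctions, the atomistic contribution of the core, or the propagation of errors in time. The three theorems are proved in Sections \ref{s:ana}, \ref{s:num} and \ref{s:low}.

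\section{Proof of Theorem \ref{t:ana}}\label{s:ana}

From now on, $c,C>0$ are constants that may change from line to line and, unless stated otherwise, depend only on $K,r,M$. We take $\e$ and $h$ small in terms of the same data. We place the evaluation point at $x=\varphi(0)=0$ and write $B_\rho:=B(0,\rho)$. For fields on $S^{d-1}$, $\|\cdot\|$ denotes the $C^k$ norm.

Let $Z_\sigma:=P_\sigma-\sum_{m\le J}\sigma^{-2m}G_m$ on $S^{d-1}$. By (K1) and (K2),
\begin{equation}\label{PZ}
 \|P_\sigma\|\le\frac{C\sigma^2}{1+\sigma^2},\qquad \|Z_\sigma\|\le C\min\{\sigma^{-2J},\sigma^{-2J-2}\}.
\end{equation}
If $G_{J+1}=0$, then $\sigma^{-2J-2}$ can be replaced by $\sigma^{-2J-4}$. Moreover,
\begin{equation}\label{Kder}
 |\partial^\beta K_\e^\pm(z)|\le C_\beta(|z|+\e)^{-2-|\beta|},
\end{equation}
for all $z$ in the case of $K^+$, and for $|z|\le\e$ in the case of $K^-$.

\subsection{The distance parametrization}

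\begin{lem}\label{l:par}
There is $\rho=\rho(r,M)>0$ such that $\Gamma\cap\overline{B_\rho}$ is the arc $\gamma(t)=t\omega(t)$, $|t|\le\rho$, with the orientation of $\Gamma$, where
\[
 |\omega|=1,\qquad \|\omega\|_{C^{r-1}}\le C,\qquad \omega(0)=\tau(0),\qquad \omega'(0)=\tfrac12\vec\kappa(0).
\]
The change of parameter $t=T(s)$ satisfies $c\le T'\le C$.
\end{lem}

\begin{proof}
Write $\varphi(s)=sV(s)$ with $V(s)=\int_0^1\varphi'(\lambda s)\,d\lambda$. On $[-\frac12,\frac12]$, the function $V$ is bounded in $C^{r-1}$ and $|V|\ge1/M$. Hence $T(s):=s|V(s)|$ is bounded in $C^{r-1}$. Since $T'=V\cdot\varphi'/|V|=|\varphi'(0)|+O(|s|)$, we have $T'\ge1/(2M)$ on an interval $[-\bar s,\bar s]$ with $\bar s=\bar s(r,M)$. As $r-1>1$, both $T^{-1}$ and $\omega:=(V/|V|)\circ T^{-1}$ are bounded in $C^{r-1}$. By \eqref{class} we can take $\rho=\bar s/M$. Finally, if $s$ is arc length, then $V=\tau+\frac s2\vec\kappa+o(s)$ and $|V|=1+o(s)$, which gives $\omega(0)$ and $\omega'(0)$.
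\end{proof}

If $H$ is odd and bounded, then pairing $t$ with $-t$ gives
\begin{equation}\label{pair}
 \int_{\Gamma\cap B_\rho}H\cdot\tau=\int_0^\rho q[H(t\,\cdot)](t)\,dt .
\end{equation}
For $H=K_\e$ the integrand equals $t^{-2}q[P_{t/\e}](t)$. Part (b) of the next lemma is needed only in Sections \ref{s:num} and \ref{s:low}.

\begin{lem}\label{l:q}
\begin{itemize}
\item[(a)] For $0<t\le\rho$ we have $q[U](t)=\sum_{j\le J}q_j[U]\,t^{2j+1}+\bar q[U](t)$, where $q_j$ and $\bar q$ are linear in $U$ and
\[
 |q_j[U]|\le C\|U\|,\qquad|\bar q[U](t)|\le C\|U\|\,t^{r-1}.
\]
\item[(b)] Let $\delta\le\rho$, let $\zeta:[0,\delta]\to[0,1]$ be continuous, and let $\tilde\omega\in C^1([-\delta,\delta];S^{d-1})$ satisfy $|\tilde\omega'|\le C$. The line integrals of $\zeta(|z|)K_\e(z)$ over the arcs $t\omega(t)$ and $t\tilde\omega(t)$, $|t|\le\delta$, differ by at most
\[
 C\,\|\omega-\tilde\omega\|_{C^1([-\delta,\delta])}\log\Big(1+\frac{\delta^2}{\e^2}\Big).
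\]
\end{itemize}
\end{lem}

\begin{proof}
Since $\gamma'=\omega+t\omega'$, we have
\begin{equation}\label{fg}
 q[U](t)=f(t)-f(-t)+t\big(g(t)+g(-t)\big),\qquad f:=U(\omega)\cdot\omega,\quad g:=U(\omega)\cdot\omega'.
\end{equation}
The norms of $f$ in $C^{k-1,\alpha}$ and of $g$ in $C^{k-2,\alpha}$ are at most $C\|U\|$. Expand $f$ to degree $k-1$ and $g$ to degree $k-2$. Only powers $t^{2j+1}$ with $2j\le k-2$, that is $j\le J$, survive in \eqref{fg}. This proves (a).

For (b), note that $f'$ and $g$ are Lipschitz functions of $(\omega,\omega')$, with constant $C\|U\|$. Writing $f(t)-f(-t)=\int_{-t}^tf'$, we see that replacing $\omega$ by $\tilde\omega$ changes $q[U](t)$ by at most $C\|U\|\,t\,\|\omega-\tilde\omega\|_{C^1}$. By \eqref{pair} and \eqref{PZ}, the two integrals differ by at most $C\|\omega-\tilde\omega\|_{C^1}\int_0^\delta t\,(t^2+\e^2)^{-1}dt$.
\end{proof}

\subsection{Expansion of $F_\e$}

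By \eqref{pair} and Lemma~\ref{l:q}(a),
\begin{equation}\label{split}
 F_\e=\int_{\Gamma\setminus B_\rho}K_\e\cdot\tau+\sum_{j\le J}\int_0^\rho t^{2j-1}q_j[P_{t/\e}]\,dt+\int_0^\rho t^{-2}\bar q[P_{t/\e}](t)\,dt=:F^1+F^2+F^3.
\end{equation}
We expand these terms separately. All indices $j,m$ run over $0,\dots,J$. By (K2),
\begin{equation}\label{F1}
 F^1=\sum_m\e^{2m}\int_{\Gamma\setminus B_\rho}G_m\cdot\tau+O(\e^{2J+2}).
\end{equation}

For $F^2$, insert $P_\sigma=\sum_m\sigma^{-2m}G_m+Z_\sigma$ on $\sigma\ge1$. By \eqref{PZ}, $\sigma^{2j-1}q_j[P_\sigma]$ is integrable at $0$, and $\int_S^\infty\sigma^{2j-1}q_j[Z_\sigma]\,d\sigma=O(S^{2j-2J-2})$. Hence $c_j$ exists, and for $S\ge1$
\[
 \int_0^S\sigma^{2j-1}q_j[P_\sigma]\,d\sigma=c_j+a_j\log S+\sum_{m\ne j}q_j[G_m]\frac{S^{2j-2m}}{2j-2m}+O(S^{2j-2J-2}).
\]
Substituting $t=\e\sigma$ and $S=\rho/\e$, we obtain
\begin{equation}\label{F2}
 F^2=\sum_j\e^{2j}\Big(c_j+a_j\log\frac\rho\e\Big)+\sum_m\e^{2m}\sum_{j\ne m}q_j[G_m]\frac{\rho^{2j-2m}}{2j-2m}+O(\e^{2J+2}).
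\end{equation}

For $F^3$ we insert the same decomposition for all $\sigma>0$:
\begin{equation}\label{F3}
 F^3=\sum_m\e^{2m}\int_0^\rho t^{-2-2m}\bar q[G_m](t)\,dt+R',\qquad R':=\int_0^\rho t^{-2}\bar q[Z_{t/\e}](t)\,dt .
\end{equation}
These integrals converge because $r-3-2J>-1$.

Next we apply \eqref{pair} to $G_m1_{\{|z|\ge1/S\}}$ and use Lemma~\ref{l:q}(a). This shows that $\Psi_m$ exists and that
\[
 \Psi_m=\int_{\Gamma\setminus B_\rho}G_m\cdot\tau+a_m\log\rho+\sum_{j\ne m}q_j[G_m]\frac{\rho^{2j-2m}}{2j-2m}+\int_0^\rho t^{-2-2m}\bar q[G_m](t)\,dt .
\]
Adding \eqref{F1}--\eqref{F3} therefore gives \eqref{exp} with $R_\e=R'+O(\e^{2J+2})$, where $2J+2\ge r-2$.

It remains to bound $R'$. By Lemma~\ref{l:q}(a),
\[
 |R'|\le C\e^{r-2}\int_0^{\rho/\e}\sigma^{r-3}\|Z_\sigma\|\,d\sigma .
\]
By \eqref{PZ}, the integrand is integrable at $0$ and is $O(\sigma^{r-5-2J})$ at infinity. We have $r-5-2J\le-1$, with equality exactly when $r$ is an even integer. So the integral is bounded unless $r$ is an even integer, in which case it is $O(|\log\e|)$. If $G_{J+1}=0$, the faster decay of $Z_\sigma$ makes it bounded in that case too.

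Now let $r$ be odd and let $\varphi$ have $r$ continuous derivatives. Then $f$ and $g$ in \eqref{fg} have $r-1$ and $r-2$ continuous derivatives. Their Taylor terms of these degrees cancel in \eqref{fg}, so $\bar q[U](t)=o(t^{r-1})$ for each $U$. In
\[
 \e^{2-r}R'=\int_0^{\rho/\e}\sigma^{r-3}\,\frac{\bar q[Z_\sigma](\e\sigma)}{(\e\sigma)^{r-1}}\,d\sigma
\]
the integrand tends to $0$ pointwise and is dominated by $C\sigma^{r-3}\|Z_\sigma\|\in L^1(0,\infty)$. Since $2J+2=r-1$, we get $R_\e=o(\e^{r-2})$.

Finally, $\omega(t)=\tau+\frac t2\vec\kappa+o(t)$ and $\gamma'(t)=\tau+t\vec\kappa+o(t)$ give
\begin{equation}\label{q0}
 q_0[U]=(\vec\kappa\cdot\nabla)U(\tau)\cdot\tau+2U(\tau)\cdot\vec\kappa .
\end{equation}
Euler's identity $2G(\tau)=-(\tau\cdot\nabla)G(\tau)$ turns this into $a_0=\curl G(\tau)[\vec\kappa,\tau]=\Lambda(\tau)\cdot\vec\kappa$. This proves Theorem~\ref{t:ana}. \qed

\subsection{The constant $c_0$ in the planar model}\label{s:planar}

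For $U(\omega)\cdot v=\omega^TQv$, formula \eqref{q0} reads $q_0[U]=\kappa(n^TQ\tau+2\tau^TQn)$. This equals $\kappa A_\phi$ for $Q=Q_1$, and $\kappa(1-\nu)(3\cos^2\phi-1)$ for $Q=Q_2$. Since
\[
 \Pf\int_0^S\frac{\sigma^2\,d\sigma}{(1+\sigma^2)^{3/2}}=\log2-1,\qquad\int_0^\infty\frac{\sigma^2\,d\sigma}{(1+\sigma^2)^{5/2}}=\frac13,
\]
the kernel \eqref{cai} has $c_0=\kappa A_\phi(\log2-1)+\frac\kappa2(1-\nu)(3\cos^2\phi-1)$. This is \eqref{c0}.

\section{Proof of Theorem \ref{t:num}}\label{s:num}

We take $x_i=0$ and split the error as
\begin{multline}\label{three}
 F_{\e,i}^h-F_\e=\Big(\oint_{\Gamma^h}K_{\e_*}\cdot\tau-F_{\e_*}\Big)+\Big(\cQ-\oint_{\Gamma^h}K_{\e_*}\cdot\tau\Big)\\
 +\Big(F_{\e_*}+\Lambda(\tau^h)\cdot\vec\kappa^h\log\frac{\e_*}\e-F_\e\Big).
\end{multline}
After some preparation, we bound the three terms in this order. We use that $\log(1+u)\ge u/(1+u)$, so that
\begin{equation}\label{Elow}
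 E(h,\e)\ge\frac{h^r}{h^2+\e^2}\ge\frac{h^r}2 .
\end{equation}

We also use Stokes' theorem in the following form. Let $z_\lambda(t)$, $\lambda\in[0,1]$, be a $C^1$ family of arcs with fixed endpoints and continuous $\partial_\lambda\partial_tz_\lambda$. If $H$ is smooth near these arcs, then
\begin{equation}\label{stokes}
 \int_{z_1}H\cdot\tau-\int_{z_0}H\cdot\tau=\int_0^1\!\!\int\curl H(z_\lambda)[\partial_\lambda z_\lambda,\partial_tz_\lambda]\,dt\,d\lambda .
\end{equation}
Indeed, the integrand equals $\partial_\lambda(H(z_\lambda)\cdot\partial_tz_\lambda)-\partial_t(H(z_\lambda)\cdot\partial_\lambda z_\lambda)$.

\paragraph{The reconstructed loop.} Let $\gamma_j(t)=x_j+t\omega_j(t)$ be the distance parametrization of $\Gamma$ at $x_j$. By Lemma~\ref{l:par} and \eqref{mesh}, the $k$ numbers $t_{j,l}$ are $O(h)$ and at least $ch$ apart, and $V_j$ interpolates $\omega_j$ at them. Let $p$ be the Taylor polynomial of $\omega_j$ at $0$ of degree $k-1$. For $|t|\le Ch$ and $m\le k-1$ we have $(\omega_j-p)^{(m)}=O(h^{r-1-m})$. Since $V_j-p$ interpolates $\omega_j-p$, Lagrange's formula gives the same bound for $(V_j-p)^{(m)}$.

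Thus all derivatives of $V_j$ are bounded for $|t|\le Ch$, and $|V_j|=1+O(h^{r-1})$. It follows that every derivative of $\gamma_j^h$ is bounded independently of $h$, and that
\begin{equation}\label{interp}
 |\omega_j^h-\omega_j|\le Ch^{r-1},\qquad|(\omega_j^h-\omega_j)'|\le Ch^{r-2}\qquad\text{for }|t|\le Ch .
\end{equation}
In particular, $|\tau^h-\tau|\le Ch^{r-1}$ and $|\Lambda(\tau^h)\cdot\vec\kappa^h-a_0|\le Ch^{r-2}$.

On each of the $N$ parameter intervals of Step 1 let $z_\lambda:=(1-\lambda)\gamma_j+\lambda\gamma_j^h$. These arcs have fixed endpoints and form loops $\Gamma_\lambda$ with $\Gamma_0=\Gamma$ and $\Gamma_1=\Gamma^h$. By \eqref{interp},
\begin{equation}\label{close}
 |\partial_\lambda z_\lambda|\le Ch^r,\qquad|z_\lambda-z_0|\le Ch^{r-1}|z_0|,\qquad|\partial_tz_\lambda-\partial_tz_0|\le Ch^{r-1},\qquad c\le|\partial_tz_\lambda|\le C .
\end{equation}
For the second bound, note that $|z_0|=|t|$ on the two arcs that end at $x_i$, and $|z_0|\ge h/M^2$ on all other arcs.

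By Lemma~\ref{l:par}, $|z_0|$ increases at a rate at least $c$ along each of the two branches of $\Gamma\cap B_\rho$ that leave $0$. By \eqref{close}, the unit vectors $z_\lambda/|z_\lambda|$ and the velocities $\partial_tz_\lambda$ differ from those of $z_0$ by $O(h^{r-1})$. Hence $|z_\lambda|$ has the same property. Therefore $\Gamma_\lambda\cap B_{\rho/2}$ consists of two branches on which $|z|$ is strictly monotone, and for measurable $u\ge0$
\begin{equation}\label{radial}
 \int_{\Gamma_\lambda\cap B_{\rho/2}}u(|z|)\,dz\le C\int_0^{\rho/2}u(t)\,dt .
\end{equation}
The total length of $\Gamma_\lambda$ is at most $C$.

\paragraph{The reconstruction error.} We show that, for all small $\e$,
\begin{equation}\label{rec}
 \Big|\oint_{\Gamma^h}K_\e\cdot\tau-\oint_\Gamma K_\e\cdot\tau\Big|\le C\,E(h,\e).
\end{equation}
Applied to $\e_*\ge\e$, this bounds the first term in \eqref{three}, because $E$ decreases in its second argument.

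Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $\delta:=h/(2M^2)$ and
\[
 K_\e=\chi(|z|/\delta)K_\e+H,\qquad H:=(1-\chi(|z|/\delta))K_\e .
\]
Inside $B_\delta$, the loops $\Gamma$ and $\Gamma^h$ are the arcs $t\omega_i(t)$ and $t\omega_i^h(t)$. By Lemma~\ref{l:q}(b) and \eqref{interp}, the first part contributes at most $CE(h,\e)$ to \eqref{rec}.

The field $H$ may jump across $\partial B_\e$, so we smooth it. For $\eta<\e/2$ let $\vartheta_\eta$ be smooth and nondecreasing, equal to $0$ on $[0,\e-\eta]$ and to $1$ on $[\e,\infty)$. Set
\[
 H^\eta:=(1-\chi(|z|/\delta))\big((1-\vartheta_\eta(|z|))K_\e^-+\vartheta_\eta(|z|)K_\e^+\big).
\]
Then $H^\eta$ is smooth and vanishes on $B_{\delta/2}$, and $H^\eta\to H$ pointwise and boundedly as $\eta\to0$. By \eqref{Kder},
\[
 |\curl H^\eta(z)|\le\frac C{(|z|+h+\e)^3}+\frac C{(h+\e)^2}\Big(\frac{1_{\{|z|\le\delta\}}}\delta+\vartheta_\eta'(|z|)\Big).
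\]
By \eqref{radial}, the integral of the right-hand side over $\Gamma_\lambda$ is at most $C(h+\e)^{-2}$, uniformly in $\lambda$ and $\eta$. We apply \eqref{stokes} to each arc, use \eqref{close}, and let $\eta\to0$. This shows that $H$ contributes at most $Ch^r(h+\e)^{-2}$. Now \eqref{Elow} yields \eqref{rec}.

\paragraph{The cost and the error of the quadrature.} An interval obtained by $m$ bisections has length comparable to $2^{-m}h$. If it satisfies (B1), then its arc lies in the ball of radius $C2^{-m}h^{1/2}$ around $0$. By \eqref{radial}, there are at most $Ch^{-1/2}$ such intervals for each $m$. Since $\e_*\ge h^{k-1}$, (B1) can hold only for $m\le C|\log h|$.

By the monotonicity of $|z|$ on the two branches, at most two intervals for each $m$ satisfy (B2), and again only for $m\le C|\log h|$. The final number of intervals is therefore at most $N+Ch^{-1/2}|\log h|$. As $N$ is comparable to $1/h$, this gives the stated cost.

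At most two final intervals have $|z|<\e_*$ at exactly one endpoint. Their length is at most $h^{3k}$, so their quadrature error is at most $Ch^{3k}\e_*^{-2}\le Ch^{k+2}$.

On any other final interval $I$, monotonicity shows that the integrand is $u:=K^\pm_{\e_*}(z)\cdot z'$ with one fixed sign. Let $D_I:=|z(m_I)|+\e_*$. Since (B1) fails, $|I|\le h^{1/2}D_I$, so $|z|+\e_*$ is comparable to $D_I$ on $I$. The derivatives of $z$ are bounded and $D_I\le C$, so \eqref{Kder} gives $|u^{(4k)}|\le CD_I^{-2-4k}$. The error of the $2k$-point Gauss rule on $I$ is thus at most
\[
 C|I|^{4k+1}\max_I|u^{(4k)}|\le C'h^{2k}\,|I|\,D_I^{-2}.
\]
Summing over $I$ and using \eqref{radial}, we obtain the bound $Ch^{2k}/\e_*\le Ch^{k+1}$. Since $r\le k+1$, the second term in \eqref{three} is at most $Ch^r$, which suffices by \eqref{Elow}.

\paragraph{The core correction.} The third term in \eqref{three} vanishes unless $\e<\e_*=h^{k-1}\le h$. In that case we apply Theorem~\ref{t:ana} with the exponent $r':=\min\{r,3\}$, at both $\e$ and $\e_*$:
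\[
 F_\e-F_{\e_*}=a_0\log\frac{\e_*}\e+O(\e_*^{r'-2}).
\]
If $k=2$, then $\e_*^{r'-2}=h^{r-2}$. If $k\ge3$, then $\e_*^{r'-2}=h^{k-1}\le h^{r-2}$. Together with $|\Lambda(\tau^h)\cdot\vec\kappa^h-a_0|\le Ch^{r-2}$, this bounds the third term by $Ch^{r-2}(1+\log\frac h\e)\le C'E(h,\e)$. This proves Theorem~\ref{t:num}. \qed

\section{Proof of Theorem \ref{t:low}}\label{s:low}

Let $x=\varphi(0)=0$ and $\tau=\tau(0)$. Constants may now also depend on a lower bound for $|\Lambda(\tau)|$. Set
\[
 v:=\Lambda(\tau)/|\Lambda(\tau)|,\qquad W:=v\tau^T-\tau v^T,\qquad \mu:=|\varphi'(0)|.
\]
The matrix $W$ is antisymmetric and $W\tau=v$. We fix a smooth function $\xi\ge0$, $\xi\not\equiv0$, with compact support in $(0,1)$.

\paragraph{The perturbations.} For small $0<\ell\le D$ and $\eta\in(0,1)$, consider a smooth function $\psi$ with
\begin{equation}\label{psi}
 \operatorname{supp}\psi\subset[-4D,4D],\qquad|\psi^{(m)}|\le C\eta\,\ell^{r-m}/D\quad\text{for }0\le m\le k+1 .
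\end{equation}
Define
\[
 z_\lambda(s):=e^{\lambda\psi(s)W}\varphi(s),\qquad\tilde\Gamma:=z_1(\R/\Z).
\]
Then $|z_\lambda(s)|=|\varphi(s)|$, and $z_\lambda(s)=\varphi(s)$ wherever $\psi(s)=0$.

The matrix $X:=e^{\lambda\psi W}-\mathrm{Id}$ also satisfies the bounds \eqref{psi}, and $|\varphi|\le4MD$ on its support. By Leibniz' rule,
\[
 |(z_\lambda-\varphi)^{(m)}|=|(X\varphi)^{(m)}|\le C\eta\,\ell^{r-m}\qquad\text{for }m\le k .
\]
For $j<k$, the term $X^{(k-j)}\varphi^{(j)}$ is bounded by $C\eta\ell^\alpha$ and has Lipschitz constant $C\eta\ell^{\alpha-1}$. Its $\alpha$-H\"older seminorm is therefore at most $C\eta$. The seminorm of $X\varphi^{(k)}$ is at most $C\eta\ell^{r-1-\alpha}\le C\eta$. Hence $\|(z_1-\varphi)'\|_{C^{r-1}}\le C\eta$. We fix $\eta$ so small that this is at most $1/(2M)$. Then $\tilde\Gamma\in\cG(r,2M)$.

For $H$ smooth near the moving arcs, \eqref{stokes} gives
\begin{equation}\label{var}
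 \int_{\tilde\Gamma}H\cdot\tau-\int_\Gamma H\cdot\tau=\int_0^1\!\!\int\psi(s)\,\curl H(z_\lambda)[Wz_\lambda,z_\lambda']\,ds\,d\lambda .
\end{equation}
On the support of $\psi$ we have $z_\lambda=\mu s(\tau+O(D))$ and $z'_\lambda=\mu(\tau+O(D))$. As $\curl G_j$ is even and homogeneous of degree $-3-2j$,
\begin{equation}\label{curlG}
 \curl G_j(z_\lambda)[Wz_\lambda,z_\lambda']=\frac{\sgn s}{\mu^{1+2j}|s|^{2+2j}}\big(\curl G_j(\tau)[v,\tau]+O(D)\big).
\end{equation}
For $j=0$ the last factor is $|\Lambda(\tau)|+O(D)$. By (K2), $|\curl(K_\e-G)(z)|\le C\e^2|z|^{-5}$ for $|z|>\e$. We can thus fix $L\ge2$ such that, for all small $D$ and all $s\in\operatorname{supp}\psi$,
\begin{equation}\label{pos}
 \sgn(s)\,\curl K_\e(z_\lambda)[Wz_\lambda,z'_\lambda]\ge c\,s^{-2}\qquad\text{if }|\varphi(s)|\ge L\e .
\end{equation}

\paragraph{Proof of (i).} Take $\ell=D=\theta\e$ with $\theta\le1/(4M)$, and $\psi(s):=\eta D^{r-1}\xi(s/D-1)$. The loop changes only for $s\in(D,2D)$, where $0<|\varphi|\le\e/2$. In particular, $a_j$ and $c_j$ do not change. Hence $R_\e[\tilde\Gamma]-R_\e[\Gamma]$ equals the right-hand side of \eqref{var} with $H=K_\e^--\sum_{j\le J}\e^{2j}G_j$. By \eqref{Kder} and \eqref{curlG},
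\[
 R_\e[\tilde\Gamma]-R_\e[\Gamma]=-\eta D^{r-2}\Big(\Pi(\theta^{-2})+O(\theta^3)+O(D\theta^{-2J})\Big),
\]
where
\[
 \Pi(y):=\sum_{j\le J}y^j\,\frac{\curl G_j(\tau)[v,\tau]}{\mu^{1+2j}}\int_1^2\frac{\xi(u-1)}{u^{2+2j}}\,du .
\]
Since $\Pi(0)>0$, the polynomial $\Pi$ is nonzero, so $|\Pi(y)|$ is bounded away from $0$ for large $y$. Choosing first $\theta$ and then $\e$ small proves (i).

\paragraph{Proof of (ii) for $h\ge L'\e$.} Here $L'$ is a large constant, fixed below. Take $\ell=D=h$ and
\[
 \psi(s):=\eta h^{r-2}s\,\chi(M|s|/h),
\]
with $\chi$ as in Section~\ref{s:num}. This function vanishes at all nodes, and $s\psi(s)\ge0$. Split $K_\e=\chi(|z|/(2L\e))K_\e+H$. The field $H$ is smooth, vanishes on $B_{L\e}$ and equals $K_\e$ outside $B_{2L\e}$.

The distance parametrization of $\tilde\Gamma$ is given by $\tilde\omega(t)=e^{\psi(T^{-1}(t))W}\omega(t)$, so $\|\tilde\omega-\omega\|_{C^1}\le Ch^{r-2}$. By Lemma~\ref{l:q}(b), the first part of the kernel changes the force by at most $Ch^{r-2}$.

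To $H$ we apply \eqref{var}. Where $L\e\le|\varphi(s)|\le2L\e$, we have $L\e/M\le|s|\le2ML\e$ and the integrand is $O(h^{r-2}/|s|)$. This region contributes $O(h^{r-2})$. Where $|\varphi(s)|>2L\e$, the integrand is nonnegative by \eqref{pos}, and it is at least $ch^{r-2}/|s|$ for $2ML\e<|s|\le h/(2M)$. Altogether,
\[
 F_\e[\tilde\Gamma]-F_\e[\Gamma]\ge h^{r-2}\Big(c\log\frac h\e-C\Big).
\]
We fix $L'$ so large that the right-hand side is at least $c'E(h,\e)$ for all $h\ge L'\e$.

\paragraph{Proof of (ii) for $h<L'\e$.} Take $\ell=h$, $D=M(L+L')\e$ and
\[
 \psi(s):=\frac{\eta h^r}D\sum_j\xi\Big(\frac{s-s_j}{s_{j+1}-s_j}\Big),
\]
where the sum runs over all $j$ with $[s_j,s_{j+1}]\subset[D,4D]$. Again $\psi$ satisfies \eqref{psi} and vanishes at all nodes. Since $Mh\le D$, the intervals in the sum cover $[2D,3D]$. On the support of $\psi$ we have $|\varphi|\ge L\e$, and $K_\e$ is smooth there. By \eqref{var} and \eqref{pos},
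\[
 F_\e[\tilde\Gamma]-F_\e[\Gamma]\ge c\int\frac{\psi(s)}{s^2}\,ds\ge c'\frac{h^r}{\e^2}\ge c'E(h,\e).
\]
This completes the proof of Theorem~\ref{t:low}. \qed

\begin{rem}[Arbitrary nodes]\label{r:any}
\normalfont
Suppose that $|\Lambda(\tau)|\ge c$ on a parameter interval $I_0$. Let any $N$ nodes on $\Gamma$ be given, with $N$ large, and put $h=1/N$. Then the inequality in (ii) holds at some point $x\in\Gamma$, for a loop $\tilde\Gamma$ through $x$ and all the nodes, with constants that also depend on $|I_0|$.

If $h\ge L'\e$, take $x$ at the midpoint of a subinterval of $I_0$ of length $|I_0|/(N+1)$ with no node in its interior, and shrink the support of $\psi$ by a constant factor. If $h<L'\e$, some subinterval of length $3D$ in the right half of $I_0$ contains at most $CDN$ nodes in its interior. Divide it into $\lceil2CDN\rceil$ equal cells. Their length is comparable to $h$ because $DN\ge1$, and at least half of them have no node in their interior. Put the bumps of $\psi$ on these cells, and take $x$ at parameter distance $D$ before the subinterval. In both cases the estimates above apply unchanged.
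\end{rem}

\begin{thebibliography}{99}

\bibitem{Brown} L.\,M. Brown, The self-stress of dislocations and the shape of extended nodes, \emph{Philos. Mag.} 10 (1964), 441--466.

\bibitem{BS} J. Br\"uning and R. Seeley, Regular singular asymptotics, \emph{Adv. Math.} 58 (1985), 133--148.

\bibitem{Cai} W. Cai, A. Arsenlis, C.\,R. Weinberger and V.\,V. Bulatov, A non-singular continuum theory of dislocations, \emph{J. Mech. Phys. Solids} 54 (2006), 561--587.

\bibitem{FGW} I. Fonseca, J. Ginster and S. Wojtowytsch, On the motion of curved dislocations in three dimensions: simplified linearized elasticity, arXiv:2003.07876.

\bibitem{GB} S.\,D. Gavazza and D.\,M. Barnett, The self-force on a planar dislocation loop in an anisotropic linear-elastic medium, \emph{J. Mech. Phys. Solids} 24 (1976), 171--185.

\bibitem{HLA} S. Hurwitz, M. Landreman and T.\,M. Antonsen, Efficient calculation of the self magnetic field, self-force, and self-inductance for electromagnetic coils, arXiv:2310.09313.

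\bibitem{McG} N. McGreivy, C. Zhu, L. Gunderson and S.\,R. Hudson, Computation of the Biot--Savart line integral with higher-order convergence using straight segments, arXiv:2105.12522.

\bibitem{vM} P. van Meurs, Expansions for the linear-elastic contribution to the self-interaction force of dislocation curves, arXiv:2103.07826 (2021).

\bibitem{Mura} T. Mura, \emph{Micromechanics of Defects in Solids}, 2nd ed., Martinus Nijhoff, 1987.

\bibitem{OS} J. O'Hara and G. Solanes, Regularized Riesz energies of submanifolds, \emph{Math. Nachr.} 291 (2018), 1356--1373.

\bibitem{Schwab} C. Schwab, Variable order composite quadrature of singular and nearly singular integrals, \emph{Computing} 53 (1994), 173--194.

\bibitem{Sil} M. \v Silhav\'y, Renormalized energy of a dislocation loop in a 3D anisotropic body, Preprint 9-2023, Institute of Mathematics of the Czech Academy of Sciences, 2023.

\bibitem{TWW} J.\,F. Traub, G.\,W. Wasilkowski and H. Wo\'zniakowski, \emph{Information-Based Complexity}, Academic Press, 1988.

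\end{thebibliography}

\end{document}
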